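# What shape can a static magnetic trap have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard magnetic traps hold atoms around a point, and gases on curved surfaces are usually obtained by radio-frequency dressing. Here the trapping conditions for static magnetic fields without zeros are derived for traps whose bottom is a curve or a surface. Every closed analytic curve, knots included, is shown to be the exactly flat bottom of such a trap. Every analytic graph carries a sheet trap with any prescribed analytic potential along it, and every analytic torus of revolution carries a closed shell trap. Gravity can be cancelled exactly in all three cases. Two limits are also proved: the minimum confinement of a levitating guide conjectured by Sackett, and the impossibility of a flat static bubble of strictly convex shape in the absence of gravity.

## I. INTRODUCTION

Magnetic traps have been central to ultracold physics since the first Bose-Einstein condensates were produced in them [1]. Interest has since extended from compact clouds to gases in rings, guides and thin shells, whose behavior depends on the geometry of the confinement. It is therefore natural to ask which geometries Maxwell's equations allow.

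Pérez-Ríos and Sanz [2] obtained the trapping conditions of the quadrupole, time-averaged orbiting potential (TOP) and Ioffe-Pritchard traps from classical electromagnetism. They compared these traps through the effective volume of a thermal cloud, which scales as $T^3$ for the first and as $T^{3/2}$ for the other two. All three confine around a point.

Some general facts are also known. Wing [3] showed that the field strength has no local maxima in free space. Gerritsma and Spreeuw [4] described where nonzero point minima can occur, and Liska *et al.* [5] bounded their curvature at a given dissipated power. Sackett [6] bounded from below the confinement of any trap that supports atoms against gravity. He conjectured that the bound doubles when the potential is flat in one direction. Static guides with an exactly flat bottom are familiar when a symmetry enforces the flatness, as in circular storage rings [7]. Magnetic confinement to surfaces has relied on hyperfine structure [8] or on radio-frequency dressing, which gives bubbles [9,10] and hollow tori [11].

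The purpose of this work is to extend the analysis of Ref. [2] to static traps whose bottom is a curve or a surface, using only the linear Zeeman effect. We construct guides of arbitrary shape, open sheets and closed toroidal shells. We also prove Sackett's conjecture and a theorem of Earnshaw type that excludes convex bubbles. To our knowledge these results are new. The fields obtained are exact solutions of Maxwell's equations.

Section II collects the basic relations. The different traps are treated in Sec. III and compared in Sec. IV. Section V contains some final remarks.

## II. ZEEMAN POTENTIAL AND THE SUM RULE

A low-field seeker of mass $m$ and magnetic moment $\mu$, whose spin follows the field adiabatically, has potential energy

$$U=\mu W,\qquad W=B+\gamma z,\qquad \gamma=mg/\mu, \tag{1}$$

where $B=|\mathbf B|$. Setting $\gamma=0$ describes microgravity. In the trapping region $\mathbf B=\nabla u$ locally, with $u$ harmonic. The matrix $G_{ij}=\partial_iB_j$ is therefore symmetric and traceless. Write $\mathbf N=\mathbf B/B$ and $|G|^2=\sum G_{ij}^2$. Differentiating $B^2/2$ gives the known relations [4,6]

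$$\nabla B=G\mathbf N,\qquad B\,\nabla^2B+|\nabla B|^2=|G|^2 . \tag{2}$$

We call the second one the sum rule. Since $|G\mathbf N|^2\le\frac23|G|^2$ for traceless $G$, the function $W$ is subharmonic. The same inequality shows that $W$ is constant on an open set only if $\gamma=0$ and the field is uniform. The bottom of a trap thus has dimension at most two.

We call a curve or surface $M$ a *valley with profile $V$* if the following hold on $M$:

1. $B>0$ and $W=B_0+V$, with $B_0$ constant.
2. The derivatives of $W$ normal to $M$ vanish.
3. The Hessian $K$ of $W$ in the normal directions is positive definite.

The eigenvalues of $K$ are $m\omega_i^2/\mu$, where $\omega_i$ are the transverse frequencies. The valley is *flat* if $V=0$. Then $W>B_0$ at all nearby points normal to $M$.

Three standard facts will be used. First, a symmetric traceless matrix is determined by its action on two independent vectors. That action can be chosen freely, subject to $\mathbf a\cdot G\mathbf b=\mathbf b\cdot G\mathbf a$.

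Second, by the Cauchy-Kovalevskaya theorem [12], Poisson's equation with an analytic source has a unique analytic solution near an analytic surface, for any analytic values of the solution and its normal derivative there. By uniqueness the local solutions join along the whole surface. The potential $u$ may have additive periods, since only $\nabla u$ must be single-valued.

Third, a curl-free and divergence-free field near $M$ can be produced by steady currents if it has no net flux through closed surfaces. Indeed, in that case $\mathbf B=\nabla\times\mathbf A$. Take a smooth cutoff $\chi$ equal to one near $M$. The current $\mu_0^{-1}\nabla\times\nabla\times(\chi\mathbf A)$ has compact support, vanishes near $M$, and generates exactly the field $\nabla\times(\chi\mathbf A)$. The flux condition is a restriction only when $M$ is a closed surface.

## III. TYPES OF STATIC TRAPS

### A. Guide trap

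Let $C$ be a closed analytic curve without self-intersections, of length $L$ and unit tangent $\mathbf t$. Primes denote derivatives with respect to the arc length $s$. We prescribe an analytic profile $V(s)$ and an analytic positive definite $K(s)$. On $C$ the field must then have

$$B=b\equiv B_0+V-\gamma z,\qquad \nabla B=\mathbf p\equiv V'\mathbf t-\gamma\mathbf e_z,$$

where $b$ is assumed positive. The second derivative of $W$ in the direction $\mathbf t$ is $V''$, so the sum rule requires

$$|G|^2=Q\equiv b\,(\operatorname{tr}K+V'')+|\mathbf p|^2 . \tag{3}$$

We build the field by prescribing its derivatives along $C$ and then solving a Cauchy problem. Related constructions have been used to obtain knotted level sets of harmonic functions [13].

**Direction of the field.** Suppose that $\mathbf N(s)$ is nowhere parallel to $\mathbf t$. The conditions $G\mathbf N=\mathbf p$ and $G\mathbf t=(b\mathbf N)'$ are compatible, because $\mathbf t\cdot\mathbf p=b'$, and they determine $G$. We split it as $G=G_0+G_1$, with

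$$G_0\mathbf N=\mathbf p,\quad G_0\mathbf t=b'\mathbf N,\qquad G_1\mathbf N=0,\quad G_1\mathbf t=b\mathbf N' .$$

The matrix $G_1$ is linear in $\mathbf N'$ and has opposite eigenvalues on the plane normal to $\mathbf N$. Hence $|G_1|^2=2b^2|\mathbf N'|^2/|\mathbf N\times\mathbf t|^2$.

The directions $\pm\mathbf t(s)$ cover zero area on the unit sphere, so there are unit vectors $\mathbf e$ never parallel to $\mathbf t$. Assume that, for one of them,

$$Q>|G_0|^2\quad\text{for all } s,\ \text{when } \mathbf N=\mathbf e . \tag{4}$$

Complete $\mathbf e$ to an orthonormal basis and let $\mathbf N$ move on a small circle,

$$\mathbf N=\sqrt{1-r^2}\,\mathbf e+r(\cos\varphi\,\mathbf e_1+\sin\varphi\,\mathbf e_2).$$

Equation (3) is then quadratic in $v=r\varphi'$. For $r\le r_0$ small, its leading coefficient is positive and its constant term $|G_0|^2-Q$ is negative. It has exactly one positive root $v(s,\varphi,r)$, which is analytic, periodic in $s$ and $\varphi$, and bounded below by some $v_0>0$.

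Now solve $\varphi'=v/r$ with $\varphi(0)=0$. The value $\varphi(L)$ is continuous in $r$ and is at least $v_0L/r$. It is therefore a multiple of $2\pi$ for some $r$. For this $r$, both $\mathbf N$ and $G$ are analytic and periodic, and Eq. (3) holds.

**Curvature of the field.** The tensor $T_{ijk}=\partial_i\partial_jB_k$ must be symmetric and traceless, with $T(\mathbf t,\cdot,\cdot)=G'$. It enters the Hessian of $B$ through

$$\operatorname{Hess}B=T(\mathbf N,\cdot,\cdot)+(G^2-\mathbf p\mathbf p^{\mathsf T})/b. \tag{5}$$

Use the orthonormal frame $(\mathbf t,\mathbf a_1,\mathbf a_2)$ in which $\mathbf N=\cos\alpha\,\mathbf t+\sin\alpha\,\mathbf a_1$, with $\sin\alpha>0$. All components of $T$ with an index $t$ are fixed by $G'$. The trace conditions give $T_{122}=-T_{111}-T_{tt1}$ and $T_{222}=-T_{112}-T_{tt2}$, and the remaining one is $\operatorname{tr}G'=0$.

Thus $T_{111}$ and $T_{112}$ are free. They appear, multiplied by $\sin\alpha$, in the entries $11$ and $12$ of Eq. (5). We choose them so that these entries equal $K_{11}$ and $K_{12}$. For any vacuum field with these derivatives, the entry $22$ then equals $K_{22}$ by Eqs. (2) and (3).

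**Extension off the curve.** At the point $C(s)+\mathbf y$, with $\mathbf y\perp\mathbf t$, define

$$u_0=\int_0^s b\,\mathbf N\cdot\mathbf t\,ds+b\,\mathbf N\cdot\mathbf y+\tfrac12G(\mathbf y,\mathbf y)+\tfrac16T(\mathbf y,\mathbf y,\mathbf y).$$

Its first three derivatives on $C$ are $b\mathbf N$, $G$ and $T$. This is clear for the purely normal components. The others follow order by order from $u_0'=b\mathbf N\cdot\mathbf t$, $(b\mathbf N)'=G\mathbf t$ and $G'=T(\mathbf t,\cdot,\cdot)$. Since $G$ and $T$ are traceless, $\nabla^2u_0=O(|\mathbf y|^2)$.

Solve $\nabla^2u_1=-\nabla^2u_0$ with zero Cauchy data on the narrow ribbon $C(s)+\sigma\mathbf a_2(s)$. On $C$, the equation and its first derivatives show that $u_1$ vanishes together with its first three derivatives. Hence $u_0+u_1$ is harmonic and has the required derivatives on $C$.

**Trapping condition.** Inequality (4) always holds if $\operatorname{tr}K$ is large enough, and it is explicit in two cases. If $\gamma=0$, then $G_0/b'$ exchanges $\mathbf N$ and $\mathbf t$, so $G_0$ has eigenvalues $\pm b'$ and $0$. If $V=0$ and $C$ has no vertical tangent, the choice $\mathbf e=\mathbf e_z$ gives eigenvalues $\pm\gamma$ and $0$. In both cases $|G_0|^2=2|\mathbf p|^2$. We conclude:

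*Every closed analytic curve without self-intersections is a valley of a static field, with any prescribed analytic $V$ and $K$, provided that $b>0$ and $\operatorname{tr}K$ is large enough. It suffices that*

$$\operatorname{tr}K+V''>V'^2/b\qquad(\gamma=0), \tag{6}$$

*or, for a curve without vertical tangents,*

$$\omega_1^2+\omega_2^2>\frac{mg^2}{\mu b}\qquad(V=0). \tag{7}$$

In particular, without gravity a flat guide can have any shape and any positive transverse frequencies.

### B. Weakest levitating guide

The right side of Eq. (7) is twice Sackett's general lower bound on $\sum\omega_i^2$. He showed that this doubled value is necessary when all components of $\mathbf B$ are independent of one coordinate. He conjectured that it remains necessary when only the modulus is [6]. We prove a stronger statement, which assumes flatness only along the bottom and allows finite length and bending.

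Suppose that $B=B_0>0$ and $\nabla B=-\gamma\mathbf e_z$ along an arc of length $L$, which is then horizontal. Let $\vartheta=\int|\mathbf t'|\,ds$ be its total bending. Separating the direction $\mathbf t$ from the normal plane, we write

$$G=\begin{pmatrix}a&\mathbf w^{\mathsf T}\\ \mathbf w&A-\tfrac a2\mathbb 1\end{pmatrix},\qquad |G|^2=\tfrac32a^2+2|\mathbf w|^2+2\lambda^2,$$

where $A$ is traceless with eigenvalues $\pm\lambda$. The vector $G\mathbf N=\nabla B$ is normal to $\mathbf t$, so it equals $N_t\mathbf w+A\mathbf N_\perp-\frac a2\mathbf N_\perp$. The Cauchy-Schwarz inequality gives

$$\gamma\le\sqrt{|\mathbf w|^2+\lambda^2}+\tfrac12|a|\le |G|/\sqrt2+\tfrac12|a| . \tag{8}$$

Let $G_{\max}$ be the maximum of $|G|$ on the arc. If $G_{\max}<\sqrt2\gamma$, then $|a|\ge2\gamma-\sqrt2G_{\max}>0$ everywhere, and $a$ has a constant sign. On the other hand,

$$a=\mathbf t\cdot G\mathbf t=(\mathbf B\cdot\mathbf t)'-\mathbf B\cdot\mathbf t',$$

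so $|\int a\,ds|\le(2+\vartheta)B_0$. In every case, therefore,

$$G_{\max}\ge\sqrt2\,\gamma(1-\eta),\qquad \eta=\Big(1+\frac\vartheta2\Big)\frac{\mu B_0}{mgL}.$$

By the sum rule, $\sum\omega_i^2=\mu(|G|^2-\gamma^2)/mB_0$. It follows that *for $\eta\le1$ every flat horizontal guide obeys*

$$\max_s\sum_i\omega_i^2\ \ge\ \frac{mg^2}{\mu B_0}\big[2(1-\eta)^2-1\big]. \tag{9}$$

If the potential is independent of a horizontal coordinate, we may take $\vartheta=0$ and $L\to\infty$. This gives $\sum\omega_i^2\ge mg^2/\mu B_0$, which is Sackett's conjecture. Since $\eta\to0$ when any horizontal curve is enlarged, Eq. (9) also shows that the threshold in Eq. (7) is asymptotically sharp.

### C. Sheet trap

Let $\Sigma$ be an analytic surface with unit normal $\mathbf n$, shape operator $S=\nabla_\Sigma\mathbf n$ and $\kappa=\operatorname{tr}S$. A vacuum field near $\Sigma$ is specified by the Cauchy data $f=u$ and $h=\partial_nu$, so that $\mathbf B=\nabla_\Sigma f+h\mathbf n$ on $\Sigma$. Differentiating along $\Sigma$ and using $\operatorname{tr}G=0$, we find the tangential, mixed and normal blocks of $G$:

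$$G_{\parallel}=\operatorname{Hess}_\Sigma f+hS,\qquad G_{n\parallel}=\nabla_\Sigma h-S\nabla_\Sigma f,\qquad G_{nn}=-\nabla_\Sigma^2f-\kappa h. \tag{10}$$

Again let $b=B_0+V-\gamma z>0$. We use $B\,\partial_nB=\mathbf n\cdot G\mathbf B$, the sum rule, and $\nabla^2W=\partial_n^2W+\kappa\,\partial_nW+\nabla_\Sigma^2W$. They show that *$\Sigma$ is a valley with profile $V$ if and only if*

$$|\nabla_\Sigma f|^2+h^2=b^2, \tag{11}$$

$$\nabla_\Sigma f\cdot\nabla_\Sigma h-S(\nabla_\Sigma f,\nabla_\Sigma f)-h(\nabla^2_\Sigma f+\kappa h)=-\gamma b\,n_z, \tag{12}$$

$$K=\frac{|G|^2-|\nabla_\Sigma V-\gamma\mathbf e_z|^2}{b}-\nabla_\Sigma^2V>0. \tag{13}$$

For $\gamma=V=0$ there are simple solutions. The data $f=0$, $h=B_0$ satisfy Eq. (12) exactly when $\kappa=0$, and they give $K=B_0|S|^2$. Thus any piece of a minimal surface without flat points is a flat trap.

A planar example in cylindrical coordinates $(\rho,\phi,z)$ is

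$$\mathbf B=B_0\left[\sqrt{1+z^2/\rho^2}\ \mathbf e_\rho-\operatorname{arsinh}(z/\rho)\,\mathbf e_z\right]. \tag{14}$$

Its divergence and curl vanish for $\rho>0$, and

$$B^2=B_0^2\left[1+z^2/\rho^2+\operatorname{arsinh}^2(z/\rho)\right].$$

The global minimum $B_0$ is attained on the whole plane $z=0$ outside the axis.

Now let $\Sigma$ be any analytic graph over a closed disk of the $xy$ plane, and let $\gamma$ and the analytic profile $V$ be arbitrary. Enlarge the disk slightly. Measure the field in units of $B_0$ and put $\epsilon=B_0^{-1/2}$. Then $b=1+\epsilon^2(V-\gamma z)$, and the right side of Eq. (12) is $O(\epsilon^2)$.

For $f$ near the restriction of $z$ to $\Sigma$, the function $h=(b^2-|\nabla_\Sigma f|^2)^{1/2}$ is near $n_z>0$. Equation (12) becomes a quasilinear equation for $f$, with second-order part

$$-h\,\nabla^2_\Sigma f-h^{-1}\operatorname{Hess}_\Sigma f\,(\nabla_\Sigma f,\nabla_\Sigma f).$$

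It is elliptic and contains no undifferentiated $f$. Its linearization at $f=z$, $\epsilon=0$, with zero boundary values, is therefore invertible from the Hölder space $C^{2,1/2}$ to $C^{0,1/2}$ (Ref. [14], Theorem 6.14).

For any fixed $\beta$, the harmonic function $u_\epsilon=z+\epsilon\beta xy$ has $|\nabla u_\epsilon|^2=1+\epsilon^2\beta^2(x^2+y^2)$. Its restriction to $\Sigma$ thus solves the equation up to $O(\epsilon^2)$. The implicit function theorem gives an exact solution $f=u_\epsilon+O(\epsilon^2)$ in $C^{2,1/2}$. This solution is analytic in the interior, as is every such solution of an analytic elliptic equation [15], so it provides admissible Cauchy data.

By Eq. (10), $|G|^2=2\epsilon^2\beta^2+O(\epsilon^3)$. Restoring units in Eq. (13),

$$\frac{m\omega^2}{\mu}=2\beta^2-\nabla^2_\Sigma V+O(B_0^{-1/2}). \tag{15}$$

Choosing $2\beta^2>\max\nabla_\Sigma^2V$, we obtain the following result. *For all sufficiently large $B_0$, every analytic graph over a disk is a valley of a static field, with any prescribed analytic profile and with gravity included.*

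The profile may have local maxima, so Wing's theorem places no restriction on the potential within the sheet. It may also rise at the rim to close the trap.

### D. Toroidal shell trap

Let $\Sigma$ be obtained by rotating about the $z$ axis a simple closed analytic curve $(\rho(s),z(s))$. The curve has length $L$, is traversed counterclockwise, and bounds a region $D$ with $\rho\ge\rho_{\min}>0$. Let $V$ be analytic and axially symmetric. We again measure the field in units of $B_0$, so that $b=1+\delta(V-\gamma z)$ with $\delta=1/B_0$.

On $\Sigma$ we take

$$\mathbf B=\frac c\rho\,\mathbf e_\phi+w\,(\sin\psi\,\mathbf e_\rho+\cos\psi\,\mathbf e_z),\qquad w^2=b^2-\frac{c^2}{\rho^2}, \tag{16}$$

with $0<c<\rho_{\min}$ and $\psi=\psi(s)$. This satisfies Eq. (11). With $\mathbf n=z'\mathbf e_\rho-\rho'\mathbf e_z$, it corresponds to $f=c\phi+f_0(s)$, where

$$f_0'=w(\rho'\sin\psi+z'\cos\psi),\qquad h=w(z'\sin\psi-\rho'\cos\psi).$$

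Write $(\rho',z')=(\cos\theta,\sin\theta)$. The principal curvatures are $\theta'$ and $z'/\rho$. Moreover, $\nabla^2_\Sigma f=(\rho f_0')'/\rho$ and $f_0'h'-hf_0''=w^2(\theta'+\psi')$. Equation (12) then reduces to

$$\psi'=\frac{\sin\psi}{\rho}(z'\sin\psi-\rho'\cos\psi)+\frac{c^2z'}{\rho^3w^2}+\frac{\delta\gamma b\rho'}{w^2}. \tag{17}$$

Consider first $\gamma=V=0$. In this case Eq. (17) is equivalent to

$$(\rho\tan\psi)'=z'\,\frac{c^2+\rho^2\tan^2\psi}{\rho^2-c^2}.$$

In terms of the angle $\Theta=\arg(c\cos\psi+i\rho\sin\psi)$, which is regular for every $\psi$, it becomes

$$\Theta'=\frac{c\,z'}{\rho^2-c^2}. \tag{18}$$

The field is single-valued when $\Theta$ changes by a multiple of $2\pi$ around the cross-section. By Green's theorem this condition is

$$I(c)\equiv\iint_D\frac{2c\rho}{(\rho^2-c^2)^2}\,d\rho\,dz=2\pi k,\qquad k=1,2,\dots \tag{19}$$

We have $I(0)=0$ and $I'(c)>0$. The region $D$ contains a disk tangent to the line $\rho=\rho_{\min}$, and the integral over this disk diverges like $(\rho_{\min}-c)^{-1/2}$. Each $k$ therefore gives exactly one solution $c_k$.

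The initial angle $\psi_0$ is still free. Replacing it by $\psi_0+\pi$ shifts the whole solution by $\pi$ and reverses the net flux $2\pi\oint\rho h\,ds$. By continuity, the flux vanishes for some $\psi_0$.

It remains to check Eq. (13). On $\Sigma$ we have $G\mathbf N=0$, so $G$ has eigenvalues $0$ and $\pm\lambda$, and $|G\mathbf e_\phi|^2=\lambda^2(1-c^2/\rho^2)$. Axial symmetry gives $G\mathbf e_\phi=\mathbf e_z\times\mathbf N/\rho$. Comparing the two expressions and restoring units,

$$\omega^2=\frac{2\mu B_0}{m}\,\frac{1-N_z^2}{\rho^2-c^2}. \tag{20}$$

This is positive everywhere, because $1-N_z^2\ge c^2/\rho^2$.

For general $\gamma$ and $V$, Eq. (17) is a regular perturbation of this case as $\delta\to0$, and it is still $\pi$-periodic in $\psi$. Since $I'(c_k)\ne0$, the implicit function theorem solves the closure condition with $c=c(\psi_0,\delta)$, continuous and $\pi$-periodic in $\psi_0$. The flux argument is unchanged, and $K$ stays positive by continuity. We conclude:

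*Every analytic torus of revolution is a flat valley of a static field with zero net flux. Without gravity this holds for every $B_0>0$. With gravity along the axis, and with any axially symmetric analytic profile, it holds for all sufficiently large $B_0$.*

If the generating curve is an open arc away from the axis, neither the closure condition nor the flux condition is needed. In particular, a sphere with two arbitrarily small polar holes is a valley, and its profile can be raised at the rims.

### E. Convex bubble

The holes in this last example cannot be closed. With sources only outside, any closed flat shell is excluded by the subharmonicity of $W$. We now show that, for convex shells, sources inside do not help. The argument is a two-point maximum principle, a technique reviewed in Ref. [16].

Let $\gamma=0$, and let $\Sigma$ be a smooth closed surface with outward normal $\mathbf n$ and $S\ge s_0>0$. Suppose that a nonuniform vacuum field is defined in a thin layer around $\Sigma$, with zero net flux, $B=1$ on $\Sigma$ and $B\ge1$ in the layer. The layer is simply connected, so $u$ is single-valued. On $\Sigma$ we have $G\mathbf N=0$ and $h=\mathbf N\cdot\mathbf n$.

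Since the flux is zero, $h$ vanishes somewhere. At any such point $\mathbf N$ is tangent to $\Sigma$, and

$$\mathbf N\cdot\nabla_\Sigma h=\mathbf n\cdot G\mathbf N+S(\mathbf N,\mathbf N)>0. \tag{21}$$

Thus $\mathbf N$ points from the region $h<0$ into the region $h>0$. For $\nu\ge1$, define

$$\Psi_\nu(\mathbf x,\mathbf y)=u(\mathbf y)-u(\mathbf x)-\nu|\mathbf y-\mathbf x|$$

on the compact set of pairs of points of $\Sigma$ with $h(\mathbf x)\le0\le h(\mathbf y)$.

**The maximum of $\Psi_1$ is positive.** At a zero of $h$, the field line is tangent to $\Sigma$ and has no curvature, because $G\mathbf N=0$. The signed distance to $\Sigma$ has second derivative $S(\mathbf N,\mathbf N)>0$ along this line, and so it is uniformly convex along nearby field lines. The line through any sufficiently close interior point therefore enters $\Sigma$ at some $\mathbf x$ and leaves it at some $\mathbf y$, staying within the layer. We can choose that interior point with $B>1$, since $B$ is not constant on any open set. Then

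$$u(\mathbf y)-u(\mathbf x)=\int B\,dl>|\mathbf y-\mathbf x|.$$

**The maximum is interior.** Let $(\mathbf x,\mathbf y)$ maximize $\Psi_1$, and let $\mathbf e$ be the unit vector from $\mathbf x$ to $\mathbf y$. Strict convexity gives $\mathbf e\cdot\mathbf n(\mathbf x)<0<\mathbf e\cdot\mathbf n(\mathbf y)$. If $h(\mathbf y)=0$, then $\mathbf N(\mathbf y)\neq\mathbf e$. By Eq. (21) we may move $\mathbf y$ along $\mathbf N$, which raises $\Psi_1$ at the rate $1-\mathbf e\cdot\mathbf N>0$. The case $h(\mathbf x)=0$ is excluded in the same way, by moving $\mathbf x$ along $-\mathbf N$.

Take now maximizers of $\Psi_\nu$ for a sequence $\nu\downarrow1$. A subsequence converges to a maximizer of $\Psi_1$. Along it, $|h(\mathbf x)|$, $|h(\mathbf y)|$ and $\ell=|\mathbf y-\mathbf x|$ are eventually bounded away from zero.

**The second variation.** At these maximizers, the tangential parts of $\mathbf N$ and $\nu\mathbf e$ agree at both points. Their normal parts have the same sign, and their squares differ by $\nu^2-1$. Hence

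$$\nu\mathbf e-\mathbf N(\mathbf y)=d_y\,\mathbf n(\mathbf y),\qquad \nu\mathbf e-\mathbf N(\mathbf x)=-d_x\,\mathbf n(\mathbf x),$$

where $d_x$ and $d_y$ are positive and tend to zero. Move $\mathbf x$ and $\mathbf y$ along geodesics of $\Sigma$ with velocities $\boldsymbol\xi$ and $\boldsymbol\zeta$. Their accelerations are $-S(\boldsymbol\xi,\boldsymbol\xi)\mathbf n$ and $-S(\boldsymbol\zeta,\boldsymbol\zeta)\mathbf n$. At a maximum we must have

$$G_y(\boldsymbol\zeta,\boldsymbol\zeta)-G_x(\boldsymbol\xi,\boldsymbol\xi)+d_yS(\boldsymbol\zeta,\boldsymbol\zeta)+d_xS(\boldsymbol\xi,\boldsymbol\xi)\le\frac\nu\ell\,|P(\boldsymbol\zeta-\boldsymbol\xi)|^2, \tag{22}$$

where $P$ projects onto the plane normal to $\mathbf e$.

Choose an orthonormal pair normal to $\mathbf N(\mathbf x)$. The smallest rotation taking $\mathbf N(\mathbf x)$ to $\mathbf N(\mathbf y)$ carries it to a second pair, moving each vector by at most $d_x+d_y$. Make the four vectors tangent to $\Sigma$ by adding multiples of the local $\mathbf N$, which are at most $1/|h|$ in size. Call the results $\boldsymbol\xi_i$ and $\boldsymbol\zeta_i$, with $i=1,2$. They have length at least one.

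Since $|P\mathbf N(\mathbf x)|\le d_x$ and $|P\mathbf N(\mathbf y)|\le d_y$, we have $|P(\boldsymbol\zeta_i-\boldsymbol\xi_i)|=O(d_x+d_y)$. Now sum Eq. (22) over $i$. The terms in $G$ vanish, because $G\mathbf N=0$ and $\operatorname{tr}G=0$. What remains is

$$2s_0(d_x+d_y)\le\text{const}\times(d_x+d_y)^2,$$

which is false for $\nu$ close to one. We conclude:

*The modulus of a nonuniform static vacuum field cannot attain a nonzero minimum on a whole closed surface of positive Gaussian curvature, wherever its sources are placed.*

A zero minimum is also impossible, since vanishing Cauchy data force $\mathbf B\equiv0$.

## IV. DISCUSSION

These traps can be compared through the effective volume used in Ref. [2],

$$V_{\rm eff}=\int e^{-(U-U_{\min})/k_BT}\,d\mathbf r,$$

with the integral taken over a neighborhood of the bottom. For a closed flat valley $M$ of dimension $d$, Laplace's method in the normal directions gives

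$$V_{\rm eff}=\left(\frac{2\pi k_BT}{m}\right)^{(3-d)/2}\int_M\frac{dM}{\omega_1\cdots\omega_{3-d}}\;[1+O(T)]. \tag{23}$$

Every dimension allowed by Sec. II is realized by a static field:

| Trap | Bottom | Field zero | $V_{\rm eff}\propto$ |
|---|---|---|---|
| Quadrupole [2] | point | yes | $T^3$ |
| Ioffe-Pritchard [2] | point | no | $T^{3/2}$ |
| Guide | any closed analytic curve | no | $T$ |
| Shell | any analytic torus of revolution | no | $T^{1/2}$ |

Guides and shells compress a cooling cloud less than point traps do. In exchange, the peak thermal density is the same over the entire bottom.

Flatness costs no transverse confinement. For $\gamma=0$, a flat bottom has $G\mathbf N=0$, so the field gradient there has eigenvalues $0$ and $\pm\lambda$. The sum rule gives $\sum\omega_i^2=2\mu\lambda^2/mB_0$. An isotropic guide thus has the radial frequency of a long Ioffe-Pritchard trap with the same gradient and bias, and a sheet has $\sqrt2$ times that frequency. As an example, take $^{87}$Rb with $\mu=\mu_B$ in the field (14) with $B_0=10$ mT. Then $\omega=\sqrt{2\mu B_0/m}\,/\rho$, which is about $2\pi\times180$ Hz at $\rho=1$ mm.

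The flatness discussed here is that of the potential (1). The transverse zero-point energy can also be made uniform in guides, and uniform up to $O(B_0^{-1/2})$ in the flat sheets of Eq. (15). On a torus it varies according to Eq. (20).

Some practical questions remain. A closed shell needs sources inside it, which must be levitated or else supported through holes. Apart from Eq. (14), the fields are guaranteed only in a neighborhood of the bottom. The resulting depth is positive, but we have not estimated it or the currents required.

## V. CONCLUDING REMARKS

The trapping conditions of classical magnetostatics have been extended from point traps to traps whose bottom is a curve or a surface. Static fields without zeros can confine atoms to any closed analytic curve, to any analytic graph and to any analytic torus of revolution, with the bottom exactly flat even under gravity. A long levitating guide cannot be weaker than Sackett conjectured, and our construction approaches that limit. Without gravity, a strictly convex flat bubble is impossible, although a sphere with two arbitrarily small holes is allowed.

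Whether closed static shells exist on nonconvex spheres or on surfaces of higher genus remains open. Equations (11)–(13) reduce that question to a problem on the surface itself.
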